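# Distance gaps of separated point sets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Spencer proved that, for n points in the plane with minimum distance at least 1, the least possible sum of the squared gaps between consecutive distances has order n^{-6/7}. We determine the order of the least sum of p-th powers of the gaps for every p > 1 and every dimension d ≥ 2. For squares in every dimension d ≥ 3 we obtain an asymptotic formula, (c_d + o(1))/n. We obtain a formula of the same form for the largest gap when d ≥ 2. We also strengthen the planar theorem to a sharp trade-off between the sum of squares and the largest gap.

## 1. Introduction

A finite set $P\subset\mathbb R^d$ is *separated* if any two of its points are at distance at least 1. Let $t_1\le\dots\le t_{\binom n2}$ be the distances determined by a separated $n$-point set, and let $g_i=t_{i+1}-t_i$ be its *gaps*. Put
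$$S_p(P)=\sum_i g_i^p\quad(1<p<\infty),\qquad S_\infty(P)=\max_i g_i .$$
Let $f_{d,p}(n)$ be the infimum of $S_p(P)$ over separated $n$-point sets in $\mathbb R^d$. Erdős asked for $f_{2,2}(n)$.

Throughout, $n$ is large and $q=p-1$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the dimension and the cost function.

### Previous results

Erdős, Makai, Pach and Spencer [2] proved $f_{1,2}(n)\asymp\log n$, and treated a large class of convex functions of the gaps on the line. Pach and Spencer [6] proved
$$f_{2,2}(n)\asymp n^{-6/7}.$$
Their lower bound uses a count of nearly diametral pairs from [2]. Sharp general bounds for such pairs were recently found by Damásdi and Ploscaru [1] and by Korsky [4].

I know of no later work on $f_{d,p}$. Embedding the Pach–Spencer set in $\mathbb R^d$ gives $f_{d,2}(n)=O(n^{-6/7})$. A union bound over their estimates gives $f_{d,\infty}(n)=O(n^{-6/7}\log n)$.

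### New results

**Theorem 1 (all dimensions and exponents).** *Let $1<p<\infty$. In the plane,*
$$f_{2,p}(n)\asymp\begin{cases}n^{2-3p/2},&p<5/3,\\ n^{-1/2}(\log n)^{5/8},&p=5/3,\\ n^{-6(p-1)^2/(5p-3)},&5/3<p\le3,\\ n^{1-p},&p>3.\end{cases}$$
*For $d\ge3$,*
$$f_{d,p}(n)\asymp\begin{cases}n^{2-2p+p/d},&p<d/(d-1),\\ n^{1-p}\log n,&p=d/(d-1),\\ n^{1-p},&p>d/(d-1).\end{cases}$$

The Pach–Spencer theorem is the case $d=p=2$.

In the last range of each list we obtain an asymptotic formula. Put $p_2=3$, and $p_d=d/(d-1)$ for $d\ge3$. For a nonempty separated set $Q\subset\mathbb R^d$, define the measure
$$\mu_Q=\frac1{|Q|}\sum_{\{x,y\}\subset Q,\ x\ne y}\delta_{|x-y|}$$
on $[1,\infty)$. Let $\mathcal M_d$ be the closure of these measures in the vague topology. It is sequentially compact, because $\mu_Q([1,R])\lesssim R^d$. Write $\mu'$ for the density of the absolutely continuous part of $\mu$, and set
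$$\mathcal E_p(\mu)=\int_1^\infty\mu'(t)^{1-p}\,dt,\qquad \mathcal E_\infty(\mu)=\operatorname*{ess\,sup}_{t\ge1}\frac1{\mu'(t)},\qquad c_{d,p}=\inf_{\mu\in\mathcal M_d}\mathcal E_p(\mu).$$

**Theorem 2 (asymptotic formula).** *Let $d\ge2$ and $p_d<p\le\infty$. Then $0<c_{d,p}<\infty$, and*
$$f_{d,p}(n)=(c_{d,p}+o(1))\,n^{1-p}\quad(p<\infty),\qquad f_{d,\infty}(n)=\frac{c_{d,\infty}+o(1)}n .$$
*In particular, $f_{d,2}(n)\sim c_{d,2}/n$ for every $d\ge3$.*

**Theorem 3 (strong form of the Pach–Spencer theorem).** *For $n^{-1}\le\varepsilon\le n^{-6/7}$ there is a separated $n$-point planar set with*
$$S_\infty\lesssim\varepsilon\qquad\text{and}\qquad S_2\lesssim n^{-2}\varepsilon^{-4/3}.$$
*This is sharp: every separated $n$-point planar set satisfies $S_2\gtrsim n^{-2}S_\infty^{-4/3}$. In particular, $S_2$ and $S_\infty$ can be $O(n^{-6/7})$ simultaneously.*

Theorem 1 follows from a result on general costs. Call $\psi:[0,\infty)\to[0,\infty)$ *admissible* if it is nondecreasing and $\psi(2u)\le C_\psi\psi(u)$ for all $u$. Let $f_{d,\psi}(n)$ be the infimum of $S_\psi(P)=\sum g_i\psi(g_i)$. This covers $\sum\phi(g_i)$ for every convex $\phi\ge0$ with $\phi(0)=0$ and $\phi(2u)=O(\phi(u))$.

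**Theorem 4 (general costs).** *Let $\psi$ be admissible. For $d\ge3$,*
$$f_{d,\psi}(n)\asymp\int_1^{n^{1/d}}\psi\Big(\frac1{nt^{d-1}}\Big)dt .$$
*In the plane,*
$$f_{2,\psi}(n)\asymp\inf_{n^{1/2}\le D\le n^{2/3}}\Phi(D),\qquad \Phi(D)=\int_1^D\psi\Big(\frac1{nt}+\frac D{n^2}+\frac1{(Dt)^{3/2}}\Big)dt .$$

The constants $c_{d,p}$ are characterised here but not evaluated. For $p\le p_d$, which includes $d=p=2$, I obtain the order of magnitude but no asymptotic constant.

Two ideas come from [6]: deleting close pairs from a Poisson process, and using two slightly mismatched progressions on a circle. Our random sets lie on concentric spheres; a planar annulus is also an extremal example in [1]. The main new tool for Theorem 2 is Lemma 9. It uses Kronecker's theorem to interleave almost perfectly the distances of many dilates of one set.

## 2. The gap function and lower bounds

Let $P$ be separated, with diameter at most $D$. Remove its distances from $[1,D]$. For $t\in[1,D]$, let $\gamma_P(t)$ be the length of the remaining component that contains $t$, and let $\gamma_P(t)=0$ if $t$ is a distance. Then
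$$S_\psi(P)\le\int_1^D\psi(\gamma_P(t))\,dt,\qquad S_\infty(P)\le\sup\gamma_P. \tag{1}$$
Equality holds if the least distance is 1 and the diameter is $D$. For fixed $D$, adding points does not increase $\gamma_P$.

A *hollow $D$-set* is a separated subset of $\{x:D/10\le|x|\le D/2\}$. Fix $C_1=C_1(d)$ so that the ball $B(0,D/20)$ contains $n$ separated points whenever $D\ge C_1n^{1/d}$. For such $D$, a hollow $D$-set with at most $n$ points can be padded to exactly $n$ points without increasing $\gamma_P$. We do this without further comment.

The case $s=1$ of the next lemma is from [2]; see [1, 4] for more general results. We include a short proof.

**Lemma 5.** *Let $1\le s\le D$. A separated planar set of diameter $D$ has $O(D^{3/2}s^{5/2})$ pairs at distance at least $D-s$.*

*Proof.* Cover the unit circle by $O(\sqrt{D/s})$ arcs of half-length $\sqrt{s/D}$. Fix an arc, with midpoint $u$. Consider the ordered pairs $(x,y)$ for which $v=x-y$ has length at least $D-s$ and direction in this arc. They satisfy $v\cdot u\ge D-2s$.

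Let $(x',y')$ be another such pair, with $v'=x'-y'$. Then $x'\cdot u\le y\cdot u+D\le x\cdot u+2s$. Also $|v-v'|\le3\sqrt{Ds}$. For $z=x+y-x'-y'$, the parallelogram law gives
$$|z|^2=2|x-y'|^2+2|x'-y|^2-2|v|^2-2|v'|^2+|v-v'|^2\le17Ds .$$
Hence $|x-x'|=|z+v-v'|/2\lesssim\sqrt{Ds}$.

The first points of these pairs therefore lie in a $2s\times O(\sqrt{Ds})$ rectangle, and by symmetry so do the second points. Each arc thus accounts for $O((s\sqrt{Ds})^2)$ pairs. Summing over the arcs proves the lemma. ∎

**Lower bounds in Theorems 3 and 4.** Shrinking $P$ decreases every gap, so assume $t_1=1$. Let $D$ be the diameter. By volume, $D\gtrsim n^{1/d}$.

Suppose an interval $J\subset[1,D]$ contains at most $M\ge1$ distances. They cut $J$ into at most $2M$ pieces, and the pieces shorter than $|J|/(4M)$ cover at most half of $J$. Thus
$$\int_J\psi(\gamma_P)\gtrsim|J|\,\psi(|J|/M). \tag{2}$$

We apply (2) in three ways. Below, $L$ ranges over the powers of two with $1\le L\le D/2$.

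* Taking $J=[1,D]$ and $M=n^2$ gives $S_\psi\gtrsim D\psi(D/n^2)$.
* By volume, $[L,2L]$ contains $O(nL^d)$ distances. Summing over $L$ gives $S_\psi\gtrsim\int_1^D\psi(1/(nt^{d-1}))\,dt$.
* If $d=2$, then $[D+1-2L,D+1-L]$ contains $O(D^{3/2}L^{5/2})$ distances, by Lemma 5. Summing over $L$ gives $S_\psi\gtrsim\int_1^D\psi((Dt)^{-3/2})\,dt$.

These integrands are nonincreasing in $t$, and $\psi$ is admissible. So changing $D$ by a bounded factor changes each expression by a bounded factor. The second bound now proves the lower bound for $d\ge3$.

For $d=2$, the three bounds give $S_\psi\gtrsim\Phi(D)$. If $D<n^{1/2}$, then $\Phi(D)\asymp\Phi(n^{1/2})$. If $D>n^{2/3}$, then $\Phi(D)\gtrsim\Phi(n^{2/3})$, because in $\Phi(n^{2/3})$ the third summand is at most the first. This proves the lower bound in Theorem 4.

Finally, in the plane Lemma 5 with $s=1$ gives $S_\infty\gtrsim D^{-3/2}$. Together with $S_2\gtrsim D^2/n^2$, this proves the lower bound in Theorem 3. ∎

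## 3. Random sets on concentric spheres

We use Janson's form of Suen's inequality [3, Theorem 3]. Let $(I_e)$ be finitely many indicator variables with a dependency graph. This means that any two disjoint subfamilies with no edge between them are independent. Put
$$\lambda=\sum_e\mathbb EI_e,\qquad\Delta=\sum_{\{e,f\}:\,e\sim f}\mathbb EI_eI_f,\qquad\delta=\max_e\sum_{f\sim e}\mathbb EI_f .$$
Then
$$\Pr\Big(\sum_e I_e=0\Big)\le\exp\Big(-\min\Big\{\frac{\lambda^2}{8\Delta},\frac\lambda{6\delta},\frac\lambda2\Big\}\Big). \tag{3}$$

The following variant of the No Bonds Theorem of [6] incorporates the deletion of close pairs.

**Lemma 6.** *Let $\sigma$ be a nonatomic measure on $\mathbb R^d$ with bounded support, giving mass at most $C_0$ to every unit ball. Let $\Pi$ be a Poisson process of intensity $\sigma$. Let $P$ consist of the points of $\Pi$ that have no other point of $\Pi$ at distance less than 1.*

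*Let $W\subset\{(x,y):|x-y|\ge1\}$ be a symmetric Borel set, and put*
$$m=(\sigma\times\sigma)(W),\qquad a=\sup_x\sigma\{y:(x,y)\in W\}.$$
*Then $\Pr(W\cap P^2=\emptyset)\le\exp(-cm/(1+a))$, where $c=c(d,C_0)>0$.*

*Proof.* Call an unordered pair in $W$ a *bond*. Tile space by half-open cubes of diameter $1/2$. Each cube contains at most one point of $P$.

For a pair $e$ of distinct cubes meeting the support of $\sigma$, let $I_e$ indicate that $P$ has a bond joining them. This variable depends only on $\Pi$ in the 1-neighbourhood of the two cubes. Joining distinct $e,f$ when these neighbourhoods meet therefore gives a dependency graph.

We compute expectations by the multivariate Mecke formula [5, Chapter 4]. With open balls,
$$\lambda=\tfrac12\int_We^{-\sigma(B(x,1)\cup B(y,1))}\,d\sigma(x)\,d\sigma(y)\ge\tfrac12e^{-2C_0}m.$$

The sum $\sum_{f\sim e}\mathbb EI_f$ is at most the expected number of bonds of $\Pi$ with an endpoint within distance 3 of the cubes of $e$. Hence $\delta\lesssim a$.

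Similarly, $\Delta$ is at most the expected number of pairs of distinct bonds of $\Pi$ in which an endpoint of one is within distance 3 of an endpoint of the other. Pairs sharing a point contribute $O(ma)$. Disjoint pairs also contribute $O(ma)$, since balls of radius 3 have bounded mass. Now apply (3). ∎

Let $D$ be large, let $T$ be an integer with $1\le T\le D/16$, and put $N=TD^{d-1}$. For $1\le t\le D$ define
$$\rho(t)=\min\big\{N\min(t,T)^{d-1},\ \tau(D+1-t)\big\},\qquad \tau(v)=\begin{cases}(Dv)^{3/2},&d=2,\\ D^dv^{d-1},&d\ge3.\end{cases}$$
We have $D\le\rho\le D^{2d-1}$, and $\rho$ varies by a bounded factor on every unit interval.

**Proposition 7.** *There is a random separated set $P$, lying on the spheres about $0$ of radii $r_i=D/2-2i$ for $0\le i<T$, such that $|P|\lesssim N$ always, and:*

(a) *$\mathbb E\,\psi(\gamma_P(t))\lesssim\psi(1/\rho(t))$ for every admissible $\psi$ and all $t\in[1,D]$;*

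(b) *with probability $1-o(1)$ as $D\to\infty$, we have $\gamma_P(t)\lesssim(\log D)/\rho(t)$ for all $t\in[1,D]$.*

*Proof.* Let $\sigma_1$ be surface measure on the union $X$ of these spheres. If $d\le3$, put $\sigma_2=0$ and $Y=\emptyset$.

If $d\ge4$, we need additional nearly antipodal pairs. Choose $\asymp D^{d-3}$ unit vectors $u\in\mathbb R^{d-2}$ with $|u\pm u'|\ge1/D$ for distinct $u,u'$. Put
$$Y_u=\{(z,hu): z\in\mathbb R^2,\ h\in\mathbb R,\ |z|^2+h^2=D^2/4,\ |h|\ge D/4\}.$$
These are pieces of great 2-spheres of the outermost sphere, at mutual distance at least $1/4$. Let $\sigma_2$ be two-dimensional area on $Y=\bigcup Y_u$. Note that $\sigma_1(Y)=0$.

The measure $\sigma=\sigma_1+\sigma_2$ gives bounded mass to unit balls. Let $P$ be the set obtained from it in Lemma 6. By volume, $|P|\lesssim N$. We claim that for every interval $I\subset[1,D]$ with $|I|\le1$, and every $t\in I$,
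$$\Pr(I\text{ contains no distance of }P)\le\exp\big(-c\min\{\rho(t)|I|,D\}\big). \tag{4}$$

*Case 1: $d\le3$, or $I\not\subset[D-2,D]$.* Take $W=\{(x,y)\in(X\setminus Y)^2:|x-y|\in I\}$. The quantity $\sigma_1\{y:|x-y|\in I\}$ depends only on $|x|$, and each sphere has measure $\gtrsim D$. So $m\gtrsim Da$, and it suffices to prove $m\gtrsim\int_I\rho$.

Consider two spheres of radii $r,r'$. Points on them at angle $\theta$ have distance $t$ given by $t^2=r^2+r'^2-2rr'\cos\theta$. The measure of such pairs is a constant times $(rr')^{d-1}\sin^{d-2}\theta\,d\theta$. Changing variables, its density in $t$ on $(|r-r'|,r+r')$ is a constant times
$$rr't\,\Big[\big(t^2-(r-r')^2\big)\big((r+r')^2-t^2\big)\Big]^{(d-3)/2}. \tag{5}$$

Put $s=D-t$. Call $(i,j)$ *good* if $|i-j|\le t/4$ and $i+j\le s/4$. For a good pair, (5) with $r=r_i$ and $r'=r_j$ is $\asymp D^2t^{d-2}(Ds)^{(d-3)/2}$.

If $t\le D/2$, the second condition is automatic, and there are $\gtrsim T\min(t,T)$ good pairs. The total density is then $\gtrsim Nt^{d-2}\min(t,T)\ge\rho(t)$.

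If $t>D/2$, the first condition is automatic. With $v=s+1$, there are $\gtrsim\min(v,T)^2$ good pairs. In Case 1 either $d\le3$ or $s\ge1$, so the total density is
$$\gtrsim D^d(Dv)^{(d-3)/2}\min(v,T)^2 .$$
Recall that $v\le D$. For $d=2$, this expression is at least $\min\{(Dv)^{3/2},DT^2\}\ge\rho(t)$. For $d\ge3$, it is at least $D^d\min(v,T)^{d-1}\ge\rho(t)$. This proves (4) in Case 1.

*Case 2: $d\ge4$ and $I\subset[D-2,D]$.* Take $W=\bigcup_u\{(x,y)\in Y_u^2:|x-y|\in I\}$. On a 2-sphere, the points within Euclidean distance $t$ of a given point have area $\pi t^2$. Hence $a\lesssim D|I|$.

Suppose $x\in Y_u$ has $|h|\ge D/3$. Every $y$ on the same 2-sphere with $|x-y|\in I$ satisfies $|x+y|^2=D^2-|x-y|^2\le4D$, and so lies in $Y_u$. Therefore
$$m\gtrsim D^{d-3}\cdot D^2\cdot D|I|=D^d|I|.$$
Since $\rho\lesssim D^d$ on $I$, Lemma 6 gives (4).

Now suppose $\gamma_P(t)>2\ell$. Then one of $[t-\ell,t]$ and $[t,t+\ell]$ lies in $[1,D]$ and contains no distance. Apply (4) to intervals of length $\min(\ell,1)$, and use $\rho\ge D$. After adjusting $c$, we obtain
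$$\Pr\big(\rho(t)\gamma_P(t)>z\big)\le2e^{-c\min(z,D)}\qquad(z>0). \tag{6}$$
Since $\rho\gamma_P\le D^{2d}$, every fixed moment of $\rho(t)\gamma_P(t)$ is bounded. Admissibility gives $\psi(zx)\lesssim(1+z)^{O(1)}\psi(x)$, and (a) follows.

For (b), apply (6) with $z=C\log D$ at all points of a grid of mesh $D^{-2d}$, and take a union bound. If $\gamma_P(t)\le2D^{-2d}$, there is nothing to prove. Otherwise the component of $t$ contains a grid point within $D^{-2d}$ of $t$, and the bound at that point applies. ∎

Suppose $D\ge C_1n^{1/d}$ and $D^{d-1}=o(n)$. The *$(n,D)$-shell* is the set of Proposition 7 with $T=\lfloor cn/D^{d-1}\rfloor$. Here $c$ is small enough that $T\le D/16$ and $|P|\le n/3$. The shell is a hollow $D$-set, and $N\asymp n$. In the plane it satisfies
$$\frac1{\rho(t)}\asymp\frac1{nt}+\frac D{n^2}+\frac1{(D(D+1-t))^{3/2}}. \tag{7}$$

## 4. Proofs of Theorems 4 and 1

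**Upper bound in Theorem 4.** By (1) and Proposition 7(a), any $(n,D)$-shell gives
$$f_{d,\psi}(n)\lesssim\int_1^D\psi(1/\rho(t))\,dt .$$

For $d\ge3$, take $D=C_1n^{1/d}$. Then $T\asymp D$ and $\rho(t)\asymp n\min(t,D+1-t)^{d-1}$, which gives the result.

For $d=2$, take $D=C_1D_0$ with $n^{1/2}\le D_0\le n^{2/3}$. Use (7) and $\psi(x+y+z)\asymp\psi(x)+\psi(y)+\psi(z)$, and substitute $t\mapsto D+1-t$ in the third term. The integral is $\asymp\Phi(D)\asymp\Phi(D_0)$. ∎

**Proof of Theorem 1.** Take $\psi(u)=u^q$. For $d\ge3$, evaluate $n^{-q}\int_1^{n^{1/d}}t^{-(d-1)q}dt$. For $d=2$,
$$\Phi(D)\asymp n^{-q}\int_1^Dt^{-q}dt+D^pn^{-2q}+D^{-3q/2}\int_1^Dt^{-3q/2}dt .$$
When $q<1$, the first term is dominated by the second, because $D^2\ge n$.

* If $p<5/3$, the second term is at least $n^{2-3p/2}$. At $D=n^{1/2}$, all three terms have this order.
* If $p=5/3$, then $\Phi(D)\asymp D^{5/3}n^{-4/3}+(\log n)/D$. These terms balance at $D=n^{1/2}(\log n)^{3/8}$.
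* If $5/3<p\le3$, the last two terms have orders $D^pn^{-2q}$ and $D^{-3q/2}$. They balance at $D=n^{4q/(5p-3)}\in[n^{1/2},n^{2/3}]$. The first term does not change the order there. For $q=1$ it is $O((\log n)/n)$, and for $q>1$ it is $O(n^{-q})=O(D^{-3q/2})$.
* If $p>3$, the first term has order $n^{-q}$. At $D=n^{2/3}$, the others are $O(n^{-q})$. ∎

## 5. The largest gap

Proposition 7(b) loses a logarithm. We remove this loss near both ends of $[1,D]$.

**Lemma 8.** *For $n^{4/7}\le D\le n^{3/4}$ there is a planar hollow $D$-set $P$, with at most $n$ points, such that*
$$\gamma_P(t)\lesssim\eta(t):=n^{-1}t^{-1/4}+D^{-3/2}\quad(1\le t\le D),\qquad\int_1^D\gamma_P\lesssim \frac{D^2}{n^2}.$$

*Proof.* Put $L_0=(\log n)^2$. We construct three parts so that every $t\in[1,D]$ is within $O(\eta(t))$ of a distance.

*Middle distances.* Take the $(n,D-2)$-shell, with gap function $\gamma'$ on $[1,D-2]$. By Proposition 7, Markov's inequality and (7), some realisation satisfies both $\gamma'\lesssim(\log n)/\rho$ and
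$$\int_1^{D-2}\gamma'\lesssim\frac{\log n}n+\frac{D^2}{n^2}+D^{-3/2}\lesssim\frac{D^2}{n^2}.$$
Since $D\le n^{3/4}$, we have $(D\log n)/n^2\le D^{-3/2}$. So (7) gives $\gamma'\lesssim\eta$ on $[L_0,D-L_0]$.

*Long distances.* On a circle of large radius $r$, put $M=\lfloor r/4\rfloor$ and take the points at angles
$$i(M+1)/M^2\quad(0\le i<M),\qquad\pi+j/M\quad(|j|<M).$$
These $O(r)$ points are separated. Every integer $0\le k<M^2$ has the form $(i-j)M+i$ with $i,j$ in these ranges. So the distances include all the numbers $2r\cos(k/(2M^2))$.

The arguments of the cosine have spacing $O(r^{-2})$. Where $2r\cos\theta\ge2r-5$, we have $2r\sin\theta=O(r^{1/2})$. Hence every point of $[2r-4,2r]$ is within $O(r^{-3/2})$ of a distance.

Use this construction on the circles about $0$ of radii $D/2-2l$, for integers $0\le l\le L_0$. These circles are at distance at least 1 from those of the shell. They carry $O(DL_0)=o(n)$ points and handle $[D-L_0,D]$.

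*Short distances.* For each power of two $L\ge1$, there are a separated planar set $Q_L$ and a number $0<h\lesssim L^{-7/2}$ with the following properties. The set has $O(L^2)$ points and diameter $O(L)$. For every $t\in[L,2L]$, it has a distance in $[te^{-h},t]$.

For large $L$, apply Proposition 7(b) with $16L$ in place of $D$ and with $T=L$. The gap function is $O(L^{-3}\log L)$ on $[L,2L]$, so $h=L^{-7/2}$ works. For bounded $L$, take two points at distance $L$ and $h=\log2$.

For each $L\le L_0$, put $k=\lceil cnL^{-9/4}\rceil$ and take the dilates $e^{ih/k}Q_L$ for $0\le i<k$. Every $t\in[L,2L]$ is within $2Lh/k\lesssim n^{-1}L^{-1/4}$ of a distance of one of them. The total number of points is
$$O\Big(\sum_{L\le L_0}\big(cnL^{-1/4}+L^2\big)\Big),$$
which is at most $n/3$ for a small constant $c$. Each dilate has diameter $O(L_0)$, and $\sqrt n\,L_0=o(D)$. So we can translate them into $\{D/10\le|x|\le D/5\}$ at mutual distance at least 1.

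Let $P$ be the union of the three parts. Every $t\in[1,D]$ is within $O(\eta(t))$ of a distance of $P$. Apply this at the midpoint of each component. Since $\eta=o(1)$ varies by a bounded factor on unit intervals, we get $\gamma_P\lesssim\eta$.

On $[1,D-3]$ we have $\gamma_P\le\gamma'$, because $\gamma'<1$. On $[D-3,D]$ we have $\eta\lesssim D^2/n^2$. The integral bound follows. ∎

Taking $D=\varepsilon^{-2/3}$ in Lemma 8 and using (1) completes the proof of **Theorem 3**. ∎

## 6. Interleaving distances

The next lemma turns a density of distances into evenly spaced distances, with no loss of a constant factor.

**Lemma 9.** *Let $d\ge2$, $\mu\in\mathcal M_d$ and $R>1$. Let $w:[1,R]\to(0,\infty)$ be continuous, and let*
$$A>1+2\int_1^R(w-\mu')_+\,dt.$$
*For all large $n$ there is a separated set $E\subset\mathbb R^d$, with at most $An$ points and diameter $O(n^{1/d})$, such that every closed interval $I\subset[1,R]$ with $\int_Iw\ge1/n$ contains a distance of $E$.*

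Here and in the proof, constants may depend on $\mu,R,w,A$.

*Proof.* We work with logarithms of distances, called *log-distances*. Let $\nu$ be the image of $\mu$ under $\log$, and put $G(x)=e^xw(e^x)$. Then $\int(G-\nu')_+=\int(w-\mu')_+$. We must put a log-distance in every closed interval $I\subset[0,\log R]$ with $\int_IG=1/n$.

**Step 1: parameters.** Fix $A'$ with $1+2\int(G-\nu')_+<A'<A$. Divide $[0,\log R]$ into $b$ equal closed *blocks* $B$, and put $G_B=\max_BG$. By uniform continuity, we can choose $b$ so that
$$1+2\sum_B\int_B(G_B-\nu')_+<A'. \tag{8}$$
Choose a positive integer $K$ with $A'(1+2/K)^2<A$. Subdivide the blocks into equal *cells* $[ah,(a+1)h]$, indexed by integers $a$, and put $H=(K+2)h$. Take $h$ so small that
$$A'(1+2/K)^2+4(b+1)H\max G<A. \tag{9}$$

**Step 2: a seed set.** Take separated sets $Q_0$ with $\mu_{Q_0}\to\mu$. Replacing each by a union of many remote translates, we may assume that $m=|Q_0|\to\infty$. By vague convergence, the interior of each cell $C$ contains at least $m(\int_C\nu'-o(1))$ log-distances, counted with multiplicity.

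We want $M_B=\lceil G_Bhm\rceil$ log-distances in the interior of each cell of block $B$. The total shortfall is at most
$$m\Big(\sum_B\int_B(G_B-\nu')_++o(1)\Big).$$
Supply each missing log-distance by a remote pair of points. By (8), for some $m$ this gives a separated set $Q$ with $|Q|\le A'm$. From now on $m$ is fixed, independently of $n$. In cell $a$ of block $B$, mark exactly $M_B$ interior log-distances, coming from distinct pairs. Call them $\ell_{a,i}$, for $0\le i<M_B$.

We may assume that all the marked numbers are linearly independent over $\mathbb Q$. To see this, consider a nontrivial rational combination of the functions $\log|x_j-x_k|$. It is real analytic on the space of configurations of distinct points, which is connected since $d\ge2$. It is not identically zero, as one sees by letting a single pair collide. So it vanishes only on a null set.

Now dilate $Q$ slightly and perturb it generically. This gives independence, preserves separation, and keeps the marked numbers inside their cells.

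**Step 3: phases.** By Kronecker's theorem, every orbit of the linear flow with velocity $(\ell_{a,i})$ is dense in the corresponding torus. By compactness, every orbit visits a given nonempty open set within bounded time. So every sufficiently long real interval contains a number $\xi$ with
$$\Big\|\xi\ell_{a,i}-\frac{a+Ki}{KM_B}\Big\|<\frac1{K^2M_B}\qquad\text{for all marked }\ell_{a,i}. \tag{10}$$
Here $B$ is the block containing cell $a$, and $\|\cdot\|$ is the distance to the nearest integer. Choose such a $\xi$ with
$$\xi_0\le\xi\le\xi_0+O(1),\qquad\xi_0=\frac{(1+2/K)\,n}{Khm}.$$

Take any $K$ consecutive cells in one block $B$. Over these cells, $a+Ki$ runs through all residues modulo $KM_B$. By (10), the union of the corresponding progressions $\ell_{a,i}+\xi^{-1}\mathbb Z$ meets every closed interval of length at least
$$\frac{1+2/K}{KM_B\,\xi},\qquad\text{which is at most }\frac1{nG_B}. \tag{11}$$

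**Step 4: the set.** Take the dilates $e^{j/\xi}Q$ for integers $0\le j\le\xi H$. Together they have at most
$$A'm(\xi H+1)=A'(1+2/K)^2n+O(1)$$
points.

Let $Z$ be the set of points of $[0,\log R]$ within $H$ of a block endpoint. For each $x\in Z\cap(n\max G)^{-1}\mathbb Z$, take also a pair of points at distance $e^x$. These pairs use at most $4(b+1)Hn\max G+O(1)$ points.

By (9), the total is at most $An$ for large $n$. All the pieces are separated and have bounded diameter. Placing them on a sufficiently coarse cubic grid gives a separated set $E$ of diameter $O(n^{1/d})$.

Finally, let $I$ be closed with $\int_IG=1/n$. For large $n$ we have $|I|<h$. If $I\subset Z$, then $I$ contains the log-distance of one of the added pairs, since $|I|\ge1/(n\max G)$.

Otherwise, choose $a$ with $I\subset[ah,(a+2)h]$. The interval $[(a-K)h,(a+2)h]$ has length $H$ and contains a point outside $Z$. It therefore lies in a single block $B$, and $|I|\ge1/(nG_B)$.

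By (11), $I$ contains a number $\ell+j/\xi$, where $j\in\mathbb Z$ and $\ell\in[(a-K)h,ah]$ is marked. Necessarily $0\le j/\xi\le H$. So this number is a log-distance of one of our dilates. ∎

## 7. Proof of Theorem 2

We first show that long distances are cheap when $p>p_d$.

**Lemma 10.** *Let $p_d<p\le\infty$. There is $\kappa>0$ such that, for each fixed $R\ge1$, there are hollow $D$-sets $F\subset\mathbb R^d$ with $|F|\le n$ and $D/n^{1/d}\to\infty$ for which*
$$n^q\int_R^D\gamma_F^q\lesssim R^{-\kappa}+o(1)\quad(p<\infty),\qquad n\sup_{[R,D]}\gamma_F\lesssim R^{-\kappa}+o(1)\quad(p=\infty).$$
*The implied constant does not depend on $R$.*

*Proof.* For $p=\infty$, use Lemma 8 with $D=n^{3/4}$, in a plane through the origin.

For $p<\infty$, use an $(n,D)$-shell. If $d=2$, take $D=n^\beta$ with $2/3<\beta<q/p$, which is possible since $p>3$. If $d\ge3$, take $D=n^{1/d}\log n$, so that $T\asymp D/(\log n)^d$.

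In both cases $(d-1)q>1$, $DT^{-(d-1)q}\to0$ and $\tau(1)/n\to\infty$. Proposition 7(a) gives
$$n^q\,\mathbb E\int_R^D\gamma_F^q\lesssim R^{1-(d-1)q}+DT^{-(d-1)q}+\big(n/\tau(1)\big)^q .$$
Choose a realisation for which the integral is at most its expectation. ∎

Write $a_n=n^qf_{d,p}(n)$ for $p<\infty$, and $a_n=nf_{d,\infty}(n)$ for $p=\infty$. Lemma 10 with $R=1$ shows that $a_n$ is bounded above. It is also bounded away from zero, because after scaling to $t_1=1$ the interval $[1,2]$ contains only $O(n)$ distances. It remains to prove $a_n\to c_{d,p}$.

**Lower bound.** Take $n$-point sets $P_n$ with least distance 1 and $S_p(P_n)=(1+o(1))f_{d,p}(n)$. Pass to a subsequence along which $a_n\to\alpha:=\liminf a_n$ and $\mu_{P_n}\to\mu\in\mathcal M_d$. The diameters tend to infinity.

Let $J\subset[1,\infty)$ be a fixed compact interval. It contains $M\le(\mu(J)+o(1))n$ distances, which cut it into at most $M+1$ pieces. By convexity and the pigeonhole principle, respectively,
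$$\int_J\gamma_{P_n}^q\ge\frac{|J|^p}{(M+1)^q}\quad(p<\infty),\qquad S_\infty(P_n)\ge\frac{|J|}{M+1}.$$

For almost every $t$, there is a unique closed dyadic interval $J_k(t)$ of length $2^{-k}$ containing $t$. For $p<\infty$ and every integer $R>1$, we obtain
$$\alpha\ge\int_1^R\Big(\frac{|J_k(t)|}{\mu(J_k(t))}\Big)^qdt .$$
For $p=\infty$, we obtain $\alpha\ge|J_k(t)|/\mu(J_k(t))$.

By Lebesgue's differentiation theorem, $\mu(J_k(t))/|J_k(t)|\to\mu'(t)$ almost everywhere. Let $k\to\infty$; when $p<\infty$, use Fatou's lemma and then let $R\to\infty$. This gives $\alpha\ge\mathcal E_p(\mu)\ge c_{d,p}$.

**Upper bound.** Fix $\mu\in\mathcal M_d$ with $\mathcal E_p(\mu)<\infty$, and fix $0<\varepsilon<1$. Apply Lemma 10 with $\lfloor\varepsilon n\rfloor$ in place of $n$, and with $R$ large in terms of $\varepsilon$. For large $n$ we get a hollow $D$-set $F$ with at most $\varepsilon n$ points such that
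$$n^q\int_R^D\gamma_F^q\le\varepsilon\quad(p<\infty),\qquad n\sup_{[R,D]}\gamma_F\le\varepsilon\quad(p=\infty).$$

Next we choose a continuous $w>0$ on $[1,R+1]$ with $2\int(w-\mu')_+<\varepsilon$.

* For $p=\infty$, take the constant $w=1/\mathcal E_\infty(\mu)$.
* For $p<\infty$, take a small $\delta>0$ and approximate $\max(\mu',\delta)$ in $L^1$ by a continuous $w\ge\delta$. Since $x^{-q}$ is Lipschitz on $[\delta,\infty)$, we can also ensure that $\int w^{-q}\le\mathcal E_p(\mu)+\varepsilon$.

Apply Lemma 9 on $[1,R+1]$ with $A=1+\varepsilon$, and with $k=\lfloor\frac{1-\varepsilon}{1+\varepsilon}n\rfloor$ in place of $n$. The resulting set $E$ has at most $(1-\varepsilon)n$ points and diameter $O(n^{1/d})=o(D)$.

Place $E$ and the necessary padding points inside $B(0,D/20)$. Together with $F$, they form a separated $n$-point set $P$ of diameter at most $D$.

On $[R,D]$ we have $\gamma_P\le\gamma_F$. On $[1,R]$, Lemma 9 and the uniform continuity of $w$ give, uniformly in $t$,
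$$\gamma_P(t)\le\frac{1+o(1)}{k\,w(t)}.$$
By (1),
$$\limsup a_n\le\begin{cases}\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^q\big(\mathcal E_p(\mu)+\varepsilon\big)+\varepsilon,&p<\infty,\\[4pt] \frac{1+\varepsilon}{1-\varepsilon}\,\mathcal E_\infty(\mu)+\varepsilon,&p=\infty.\end{cases}$$
Letting $\varepsilon\to0$ and taking the infimum over $\mu$ gives $\limsup a_n\le c_{d,p}$. ∎
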